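\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{NN}[thm]{}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{{\cal K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\td}{\tilde}
\newcommand{\Cu}{{\rm Cu}}
\newcommand{\Her}{{\rm Her}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\rank}{{\rm rank}\,}
\newcommand{\GLb}{\overline{GL}}
\newcommand{\CA}{$C^*$-algebra}

\title{Invertible elements and augmented Cuntz semigroups of simple
$C^*$-algebras of almost stable rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a simple \CA\ of almost stable rank one. We give a short proof,
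based on functional calculus and matrix identities, that $A$ has stable rank
one. Suppose that $A$ is $\sigma$-unital and that $C$ is a 1-dimensional
noncommutative CW complex with trivial $K_1$-group. It follows that every
morphism $\Cu^\sim(C)\to\Cu^\sim(A)$ which respects the scales is induced by a
homomorphism. This contains H.~Lin's approximate existence theorem, and needs
none of its assumptions on continuous scale, traces, comparison or strict
positivity. We also give short proofs of Lin's results on unitaries and on
comparison in $\td A$.
\end{abstract}

\section{Introduction}

One half of a classification theorem in the Elliott program consists of lifting
maps between invariants to homomorphisms. When the domain $C$ is a
1-dimensional noncommutative CW (NCCW) complex with $K_1(C)=\{0\}$, the standard
tool is a theorem of L.~Robert (\cite{Rl}). It lifts morphisms of augmented
Cuntz semigroups, provided that the codomain has stable rank one.
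M.~R\o rdam (\cite{Rrz}) showed that finite unital simple ${\cal Z}$-stable
\CA s have stable rank one. For projectionless ones, Robert (\cite{Rlz})
obtained a weaker property, called almost stable rank one. It says that elements
of a hereditary subalgebra $B$ can be approximated by invertible elements of
$\td B$, but it does not mention elements of the form $1+b$.

In \cite{L}, H.~Lin found a way around this gap. Let $A$ be a separable simple
stably projectionless \CA\ with continuous scale. Assume that every $M_m(A)$ has
almost stable rank one, that $QT(A)=T(A)$, and that
$\Cu(A)={\rm LAff}_+(T(A))$. The main result of \cite{L} (Theorem 7.3, with
Corollary 7.4) states that a strictly positive morphism $\lambda$ from
$\Cu^\sim(C)$ to $\Cu^\sim(A)$ or to $\Cu^\sim(\td A)$, subject to the
necessary bound on the scale, is a limit of morphisms induced by homomorphisms.
The proof develops a comparison theory for $\td A$ and then carries an
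approximate existence statement through Robert's reduction of $C$ to
$C_0((0,1])$.

These algebras were later shown to have stable rank one, so that Robert's
theorem applies to them directly. X.~Fu, K.~Li and Lin (\cite{FLL}) settled the
${\cal Z}$-stable case. Their Theorem 6.4 is the closest predecessor of this
note. It gives stable rank one for a projectionless simple \CA\ with continuous
scale, if the non-invertible elements of its $\sigma$-unital hereditary
subalgebras are limits of products of two nilpotents. The algebras in Theorem
7.3 of \cite{L} are covered by Theorem 1.1 of Fu and Lin \cite{FL}, whose proof
passes through tracial oscillation, quotients of sequence algebras and a tracial
matricial approximation property. See also \cite{L2}, which treats pure simple
\CA s.

We also reduce Lin's theorem to Robert's. What is new is the proof of stable
rank one. We show (Theorem \ref{Tsr}) that \emph{every simple \CA\ of almost
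stable rank one has stable rank one}. The argument uses no traces, Cuntz
comparison, divisibility or continuous scale. It also answers a question
recorded in the introduction of \cite{FL}, which to our knowledge has remained
open. Simplicity cannot be omitted (see Example 6.6 of \cite{Th}).

The idea is as follows. Almost stable rank one takes care of any sum $y+v$ in
which $y\in A$ is orthogonal to $v\in\td A_+$. One could bring $x=1+a$ to this
form by subtracting a bump function which separates $a$ from the scalar part of
$x$. If $x$ is not invertible then, after a perturbation, it has nonzero left
and right annihilators, and the identity \eqref{Ekey} allows us to subtract any
bump which factors through them. To find a bump that is small enough, we write
$x=1+PQ$, with $P$ a row and $Q$ a column, and pass to the matrix $1_n+QP$. We
then cut its $n$ diagonal entries at $n$ different spectral values of one
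positive element. The $n$ bumps are mutually orthogonal functions of that
element, so together they take up no more room than the element itself.

Several ingredients are borrowed. Perturbing a non-invertible element to a zero
divisor is R\o rdam's method (\cite{Rr1}). The factorization in Lemma
\ref{Lfac} is a standard property of the Pedersen ideal, and is used in a
similar way in Lemma 2.1 of \cite{Rlz}. The induction in Lemma \ref{Lsplit} is
the Gaussian elimination of M.~Rieffel (\cite{Rf1}), which is applied to almost
stable rank one in Proposition 2.4 of \cite{L}. The passage between $1+PQ$ and
$1_n+QP$ is Jacobson's lemma. No result of \cite{L}, \cite{FLL}, \cite{FL} or
\cite{L2} is used in our proofs. The one substantial outside result in the
existence theorem is Robert's, on which \cite{L} relies as well.

Section 2 fixes notation and states the results that we quote. In Section 3 we
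prove that $A$ has stable rank one. Section 4 recovers the results of \cite{L}
on unitaries and comparison; it is not needed afterwards. The existence theorem
is in Section 5.

\section{Basics}

\begin{df}\label{Dasr}
For a \CA\ $A$, let $\td A=\C1+A$ be the algebra obtained by adjoining a new
unit, and let $\pi:\td A\to\C$ be the quotient map. If $B$ is a
$C^*$-subalgebra of $A$, we identify $\td B$ with $\C1+B\subset\td A$. For
$a\in A_+$ put $\Her(a)=\overline{aAa}$. For a unital \CA\ $D$, let $\GLb(D)$ be
the norm closure of the set of invertible elements of $D$.

The algebra $A$ has \emph{stable rank one} if $\td A=\GLb(\td A)$. It has
\emph{almost stable rank one} (\cite{Rlz}) if $B\subset\GLb(\td B)$ for every
hereditary $C^*$-subalgebra $B$ of $A$. For unital $B$ this inclusion just says
that $B=\GLb(B)$, so it does not matter whether a new unit is adjoined to a
unital algebra. Stable rank one implies almost stable rank one.
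\end{df}

\begin{NN}\label{NZ}
A separable simple ${\cal Z}$-stable \CA\ $A$ which is finite (that is, has no
infinite projection) has almost stable rank one. If $A$ has no nonzero
projection, this is Corollary 3.2 of \cite{Rlz}. If $p\in A$ is a nonzero
projection, then $pAp$ is ${\cal Z}$-stable (Corollary 3.1 of \cite{TW}) and has
stable rank one (Theorem 6.7 of \cite{Rrz}). So does $A$, which is stably
isomorphic to $pAp$ (\cite{Br} and Theorem 3.6 of \cite{Rf1}).
\end{NN}

\begin{df}
We write $a\lesssim b$ for Cuntz subequivalence, and $[a]$ for the class of
$a\in(A\otimes\K)_+$ in the Cuntz semigroup $\Cu(A)$. The augmented Cuntz
semigroup $\Cu^\sim(A)$ of \cite{Rl} consists of the formal differences
$[a]-n[1]$, where $a\in(\td A\otimes\K)_+$ and $\rank\pi(a)=n<\infty$. Here
$[a]-n[1]\le[b]-m[1]$ means that $[a]+(m+k)[1]\le[b]+(n+k)[1]$ in $\Cu(\td A)$
for some $k$. (The revised definition in \cite{RS} agrees with this one for
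algebras of finite stable rank.) A \emph{morphism} is a map which preserves
zero, addition, order, suprema of increasing sequences and the compact
containment relation $\ll$. A morphism $\lambda$ defined on $\Cu^\sim(C)$ is
\emph{strictly positive} if $\lambda([c])\ne0$ for all
$c\in C_+\setminus\{0\}$.

Let ${\cal I}_0$ be the class of 1-dimensional NCCW complexes, unital or not,
with trivial $K_1$-group.
\end{df}

\begin{NN}\label{Nfacts}
Let $D$ be a \CA\ of stable rank one. We use the following standard facts.

(a) The algebras $\td D$ and $M_n(D)$ have stable rank one (\cite{Rf1}).

(b) The corner embedding $D\to M_n(D)$ induces an isomorphism on $\Cu^\sim$,
which we treat as an identification. Approximately unitarily equivalent
homomorphisms induce the same map on $\Cu^\sim$ (Section 3.1 of \cite{Rl}; see
also \cite{RS}).

(c) If $\xi,\eta,\zeta\in\Cu(D)$ and $\xi+\zeta\ll\eta+\zeta$, then
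$\xi\le\eta$. If $p$ is a projection and $\xi+[p]\le\eta+[p]$, then
$\xi\le\eta$ (Theorem 4.3 and Proposition 4.2 of \cite{RW}). Applied to $\td D$,
this shows that for $a,b\in D_+$ the inequality $[a]\le[b]$ in $\Cu^\sim(D)$
implies $a\lesssim b$.

(d) If $a,b\in D_+$ and $a\lesssim b$, then there is $x\in D$ with $x^*x=a$ and
$xx^*\in\Her(b)$ (\cite{CEI}; see Proposition 2.1.2 of \cite{Rl}).
\end{NN}

\begin{thm}[Theorem 1.0.1 of \cite{Rl}]\label{TRobert}
Let $C$ be in ${\cal I}_0$, or be a sequential inductive limit of algebras in
${\cal I}_0$. Let $D$ have stable rank one, and let $e_C\in C$ and $e_D\in D$ be
strictly positive elements. If $\lambda:\Cu^\sim(C)\to\Cu^\sim(D)$ is a morphism
with $\lambda([e_C])\le[e_D]$, then $\lambda=\Cu^\sim(\psi)$ for some
homomorphism $\psi:C\to D$.
\end{thm}

\begin{lem}\label{Lfac}
Let $A$ be a simple \CA, let $h\in A_+\setminus\{0\}$, and let $a,e\in A$
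satisfy $ae=a$. Then $a=PQ$ for a row $P=(p_1h,\dots,p_nh)$ and a column
$Q=(hq_1,\dots,hq_n)^T$, where $p_i,q_i\in A$.
\end{lem}

\begin{proof}
By simplicity, there is $z$ in the linear span of $Ah^2A$ with $\|e-z\|<1$.
Since $a(1-e+z)=az$, the element $a=az(1-e+z)^{-1}$ is also in this span.
\end{proof}

\section{Invertible elements}

This section contains the whole of the new argument. Almost stable rank one is
used only in the first lemma.

\begin{lem}\label{Lsplit}
Let $A$ have almost stable rank one. Suppose that $y\in M_n(A)$, that
$v=\diag(v_1,\dots,v_n)$ with $v_i\in\td A_+$, and that $yv=vy=0$. Then
$y+v\in\GLb(M_n(\td A))$.
\end{lem}

\begin{proof}
Let $n=1$. The hereditary subalgebra $B=\{z\in A:zv=vz=0\}$ contains $y$. So
$y$ is a limit of invertible elements $\mu_j+z_j$, with $\mu_j\in\C$ and
$z_j\in B$. Applying $\pi$ gives $\mu_j\to0$. Since the set of invertible
elements is open, we may take $\mu_j\notin\R$. Then
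$$
\mu_j+z_j+v=\mu_j^{-1}(\mu_j+z_j)(\mu_j+v)
$$
is invertible, and it converges to $y+v$.

Let $n>1$ and $\ep>0$. Put $v'=\diag(v_2,\dots,v_n)$ and write
$$
y+v=\begin{pmatrix}y_{11}+v_1&\beta\\ \gamma&y'+v'\end{pmatrix}.
$$
By the case $n=1$, there is an invertible $m$ within $\ep$ of $y_{11}+v_1$.
Since $v'\gamma=0$ and $\beta v'=0$, the element
$y''=y'-\gamma m^{-1}\beta\in M_{n-1}(A)$ satisfies $y''v'=v'y''=0$. By
induction, there is an invertible $m'$ within $\ep$ of $y''+v'$. Then
$$
\begin{pmatrix}m&\beta\\ \gamma&m'+\gamma m^{-1}\beta\end{pmatrix}
=\begin{pmatrix}1&0\\ \gamma m^{-1}&1\end{pmatrix}
\begin{pmatrix}m&\beta\\0&m'\end{pmatrix}
$$
is invertible and is within $\ep$ of $y+v$.
\end{proof}

\begin{lem}\label{Lalg}
Let $D$ be a unital \CA.

{\rm (1)} Let $P$ be a row and $Q$ a column of length $n$ over $D$. If
$1_n+QP\in\GLb(M_n(D))$, then $1+PQ\in\GLb(D)$.

{\rm (2)} Let $X,r,w,\sigma\in D$ satisfy $r^2=w^2=rX=Xw=0$. If
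$X-r\sigma w+t^2\sigma\in\GLb(D)$ for all $t>0$, then $X\in\GLb(D)$.
\end{lem}

\begin{proof}
(1) Suppose that $1_n+QP+\Delta$ is invertible and $\|\Delta\|<1$. Put
$Q'=(1_n+\Delta)^{-1}Q$. Then $1_n+Q'P$ is invertible. Hence so is $1+PQ'$, with
inverse $1-P(1_n+Q'P)^{-1}Q'$. Now let $\Delta\to0$.

(2) Multiplying out, we obtain
\begin{equation}\label{Ekey}
(1+t^{-1}r)\,(X-r\sigma w+t^2\sigma)\,(1+t^{-1}w)
=X+t(r\sigma+\sigma w)+t^2\sigma .
\end{equation}
The outer factors on the left are invertible, since $r^2=w^2=0$. So the right
side lies in $\GLb(D)$, and it tends to $X$ as $t\to0$.
\end{proof}

\begin{thm}\label{Tsr}
Every simple \CA\ $A$ of almost stable rank one has stable rank one.
\end{thm}

\begin{proof}
Consider the elements $x=1+a$, where $a\in A$ and $ea=a=ae$ for some
$e\in A_+$. Their nonzero scalar multiples are dense in $\td A$. So it suffices
to show that each such $x$ is in $\GLb(\td A)$.

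Suppose first that $A$ has a nonzero projection $p$. Write $a=PQ$ by Lemma
\ref{Lfac}, with $h=p$. Lemma \ref{Lsplit} applies to
$1_n+QP=(p1_n+QP)+(1-p)1_n$, and Lemma \ref{Lalg}(1) finishes the proof. From
now on we assume that $A$ has no nonzero projection and that $x$ is not
invertible.

\medskip
\emph{Step 1: annihilators.} If $|x|$ were invertible, then $u=x|x|^{-1}$ would
be an isometry. The projection $1-uu^*$ would lie in $A$ and so would vanish,
making $x$ invertible. Thus $|x|$ is not invertible, and neither is $|x^*|$.

Let $0<\ep<1$. Choose a continuous $f:[0,\infty)\to[0,1]$ which is $0$ on
$[0,\ep/2]$ and $1$ on $[\ep,\infty)$. Put
$$
x_0=xf(|x|),\qquad b=(\ep/2-|x^*|)_+,\qquad c=(\ep/2-|x|)_+ .
$$
Then $\|x-x_0\|\le\ep$, the elements $b$ and $c$ are nonzero and lie in $A$, and
$bx_0=x_0c=0$. Moreover, $\pi(x_0)=1$, and $x_0$ lies in the \CA\
$\C1+\{z\in A:ez=z=ze\}$, because $x$ does. Replacing $x$ by $x_0$, we may
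therefore assume that
\begin{equation}\label{Ehole}
bx=xc=0,\qquad\text{that is,}\qquad ba=-b\quad\text{and}\quad ac=-c.
\end{equation}

\emph{Step 2: passing to a matrix.} Since $A$ is simple, there is $s\in A$ such
that $d=bsc$ has norm one. Put $k=d^*d$ and $h=(k-1/2)_+\ne0$. By Lemma
\ref{Lfac}, $a=PQ$ with $P=(p_1h,\dots,p_nh)$ and $Q=(hq_1,\dots,hq_n)^T$. Put
$X=1_n+QP$, so that
\begin{equation}\label{Eint}
PX=xP\qquad\text{and}\qquad XQ=Qx.
\end{equation}
By Lemma \ref{Lalg}(1), it suffices to show that $X\in\GLb(M_n(\td A))$.

\medskip
\emph{Step 3: the cut.} Choose continuous functions
$g_1,\dots,g_n:[0,1]\to[0,1]$ with pairwise disjoint supports contained in
$(0,1/2)$, and points $\theta_i$ with $g_i(\theta_i)=1$. Put
$\hat g_i(\theta)=g_i(\theta)/\theta$ and $\hat g_i(0)=0$, and define
\begin{gather*}
R=(\hat g_1(k)d^*,\dots,\hat g_n(k)d^*)^T,\qquad W=(g_1(k),\dots,g_n(k)),\\
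H=\diag(g_1(k)^2,\dots,g_n(k)^2).
\end{gather*}
Since $d^*d=k$ and the supports are disjoint, $RdW=H$. Since $h$ annihilates
every $g_i(k)$ and $\hat g_i(k)$, we have $PR=0$ and $WQ=0$. Now define elements
of $M_n(A)$ by
$$
r=RbP,\qquad w=QcW,\qquad\sigma=QsP.
$$
Then $r^2=w^2=0$. By \eqref{Eint} and \eqref{Ehole},
$$
rX=RbxP=0,\qquad Xw=QxcW=0,\qquad r\sigma w=R(ba)s(ac)W=RdW=H.
$$
By Lemma \ref{Lalg}(2), it remains to show that, for every $t>0$,
$$
X-H+t^2\sigma=(1_n-H)+Q(1+t^2s)P
$$
lies in $\GLb(M_n(\td A))$.

The function $1-g_i^2$ vanishes at $\theta_i$. So $1-g_i^2=u_i+v_i$, where $u_i$
and $v_i$ are continuous and nonnegative, $u_i=0$ on $[0,\theta_i]$, and $v_i=0$
on $[\theta_i,1]$. Thus $X-H+t^2\sigma=y+v$, where
\begin{gather*}
y=\diag(u_1(k),\dots,u_n(k))+Q(1+t^2s)P\in M_n(A),\\
v=\diag(v_1(k),\dots,v_n(k)).
\end{gather*}
We have $u_iv_i=0$. As $\theta_i<1/2$, we also have $v_i(k)h=0$, so that $vQ=0$
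and $Pv=0$. Hence $yv=vy=0$, and Lemma \ref{Lsplit} applies.
\end{proof}

\section{Unitary groups and comparison in $\td A$}

We turn briefly to the other results announced in the abstract of \cite{L}. The
first corollary contains Corollaries 3.7 and 3.8 of \cite{L} for finite
algebras, and the cancellation property in Remark 4.14 there. (The purely
infinite case of those corollaries is deduced in \cite{L} directly from earlier
literature, and we do not revisit it.)

\begin{cor}\label{CK1}
Let $A$ be a simple \CA\ of almost stable rank one. Then the natural map
$U(M_n(\td A))/U_0(M_n(\td A))\to K_1(A)$ is an isomorphism for every $n\ge1$.
Moreover, $\Cu(\td A)$ has both cancellation properties in {\rm\ref{Nfacts}(c)}.
\end{cor}

\begin{proof}
By Theorem \ref{Tsr}, $\td A$ has stable rank one. The first assertion holds for
every unital \CA\ of stable rank one, by Theorem 2.10 of \cite{Rf2}. The second
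is \ref{Nfacts}(c).
\end{proof}

The comparison theorem, Theorem 4.12 of \cite{L}, has a direct proof which does
not involve stable rank. The hypotheses below are among the standing assumptions
listed in 4.2 of \cite{L}. We extend each tracial state $\tau\in T(A)$ to
$\td A$ by $\tau(1)=1$, and write $d_\tau$ for the associated dimension function
on $(\td A\otimes\K)_+$.

\begin{thm}\label{Tcomp}
Let $A$ be a non-unital $\sigma$-unital simple \CA\ with $T(A)$ nonempty and
compact. Assume that, for $a,b\in(A\otimes\K)_+$, we have $a\lesssim b$ whenever
$d_\tau(a)<d_\tau(b)$ for all $\tau\in T(A)$. Let $a,b\in(\td A\otimes\K)_+$.
Then each of the following implies $a\lesssim b$:

{\rm (1)} $\rank\pi(a)\le\rank\pi(b)$, and $d_\tau(a)<d_\tau(b)$ for all
$\tau\in T(A)$;

{\rm (2)} $[a]$ is not the class of a projection, and $d_\tau(a)\le d_\tau(b)$
for all $\tau\in T(\td A)$.
\end{thm}

\begin{proof}
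(1) Let $\{e_n\}$ be an approximate identity for $A$ with $e_{n+1}e_n=e_n$. Put
$D_m=\{z\in A:e_mz=z=ze_m\}$, and let ${\cal F}$ be the set of positive elements
of $\bigcup_{N,m}M_N(\C1+D_m)$. This set is dense in $(\td A\otimes\K)_+$ and is
closed under $z\mapsto(z-\delta)_+$. Recall that $\|z-z'\|<\delta$ implies
$(z-\delta)_+\lesssim z'$ for positive $z,z'$ (Proposition 2.2 of \cite{Rr2}).
It follows that every element of $\Cu(\td A)$ is the supremum of an increasing
sequence of classes from ${\cal F}$. So it suffices to prove $a_0\lesssim b$ for
$a_0=(a'-\delta)_+$, where $a'\in{\cal F}$, $a'\lesssim a$ and $\delta>0$.

The function $g(\tau)=\tau(\min\{a'/\delta,1\})$ is continuous on $T(A)$, and
$d_\tau(a_0)\le g(\tau)<d_\tau(b)$. The functions $\tau\mapsto d_\tau(z)$ are
lower semicontinuous. By compactness, there is $b_0\in{\cal F}$ such that
$b_0\lesssim b$, $\rank\pi(a_0)\le\rank\pi(b_0)$, and $g(\tau)<d_\tau(b_0)$ for
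all $\tau\in T(A)$.

Say $a_0,b_0\in M_N(\C1+D_m)$. For $n>m$, the element $e_n$, acting diagonally,
commutes with $a_0$ and $b_0$. Since
$d_\tau(b_0)\le d_\tau(e_nb_0)+N\tau(1-e_{n-1})$, the sequence $d_\tau(e_nb_0)$
increases to $d_\tau(b_0)$. By compactness again, there is $n>m$ such that
$$
d_\tau(e_{n+1}a_0)\le g(\tau)<d_\tau(e_nb_0)\qquad\text{for all }\tau\in T(A).
$$
Both $e_{n+1}a_0$ and $e_nb_0$ are in $M_N(A)$, so $e_{n+1}a_0\lesssim e_nb_0$.
For $z\in\{a_0,b_0\}$, the element $(1-e_{n+1})z=(1-e_{n+1})\pi(z)$ has class
$\rank\pi(z)\cdot[1-e_{n+1}]$. Therefore
$$
[a_0]\le[e_{n+1}a_0]+[(1-e_{n+1})a_0]\le[e_nb_0]+[(1-e_{n+1})b_0]\le[b_0]\le[b].
$$
The third inequality holds because $e_nb_0$ and $(1-e_{n+1})b_0$ are orthogonal
and their sum is at most $b_0$.

(2) The trace $\pi$ gives $\rank\pi(a)\le\rank\pi(b)$. Let $\ep>0$. The spectrum
of $a$ meets $(0,\ep)$, since $[a]$ is not the class of a projection. Each
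$\tau\in T(A)$ is faithful on $\td A$, because $A$ is simple and non-unital.
Hence $d_\tau((a-\ep)_+)<d_\tau(a)\le d_\tau(b)$. By (1), $(a-\ep)_+\lesssim b$.
Since $\ep$ is arbitrary, $a\lesssim b$.
\end{proof}

\section{Existence}

\begin{thm}\label{Tmain}
Let $A$ be a $\sigma$-unital simple \CA\ of almost stable rank one, and let $B$
be $A$ or $\td A$. Let $C$ be in ${\cal I}_0$, or be a sequential inductive
limit of algebras in ${\cal I}_0$, with a strictly positive element $e_C$.
Suppose that $\lambda:\Cu^\sim(C)\to\Cu^\sim(B)$ is a morphism with
$\lambda([e_C])\le[b]$ for some $b\in M_n(B)_+$.

Then there is a homomorphism $\phi:C\to M_n(B)$ such that
$\phi(C)\subset\Her(b)$ and $\Cu^\sim(\phi)=\lambda$. If $\lambda$ is strictly
positive, then $\phi$ is injective.
\end{thm}

\begin{proof}
By Theorem \ref{Tsr} and \ref{Nfacts}(a), the $\sigma$-unital algebra $D=M_n(B)$
has stable rank one. A strictly positive element $e_D$ of $D$ satisfies
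$[b]\le[e_D]$. So Theorem \ref{TRobert} gives a homomorphism $\psi:C\to D$ with
$\Cu^\sim(\psi)=\lambda$.

We move $\psi$ into $\Her(b)$. By \ref{Nfacts}(c) and (d), there is $x\in D$
with $x^*x=\psi(e_C)$ and $xx^*\in\Her(b)$. Let $x=v|x|$ be the polar
decomposition in $D^{**}$. Since $\psi(C)\subset\Her(x^*x)$, the formula
$\phi(c)=v\psi(c)v^*$ defines a homomorphism into
$\Her(xx^*)\subset\Her(b)$. Choose invertible elements $x_j\in\td D$ converging
to $x$, and put $u_j=x_j|x_j|^{-1}$. These are unitaries and $u_j|x|\to v|x|$,
so $u_j\psi(c)u_j^*\to\phi(c)$ for all $c\in C$. By \ref{Nfacts}(b),
$\Cu^\sim(\phi)=\lambda$.

Finally, if $c\in C_+$ and $\phi(c)=0$, then $\lambda([c])=0$. This proves the
last assertion.
\end{proof}

Following Definition 5.1 of \cite{L}, write
$\lim_k\Cu^\sim(\phi_k)=\lambda$ if, whenever $\xi\ll\eta$ in $\Cu^\sim(C)$, we
have $\Cu^\sim(\phi_k)(\xi)\le\lambda(\eta)$ and
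$\lambda(\xi)\le\Cu^\sim(\phi_k)(\eta)$ for all large $k$.

\begin{cor}[cf.\ Theorem 7.3 and Corollary 7.4 of \cite{L}]\label{CLin}
Let $C\in{\cal I}_0$, and let $A$ be a separable simple \CA\ of almost stable
rank one, for example a finite separable simple ${\cal Z}$-stable \CA. Let $e_C$
and $e_A$ be strictly positive elements of $C$ and $A$. Let $\lambda$ be a
strictly positive morphism, and let $E$ be as in one of the following cases:

{\rm (1)} $\lambda:\Cu^\sim(C)\to\Cu^\sim(A)$, $\lambda([e_C])\le n[e_A]$, and
$E=M_n(A)$;

{\rm (2)} $\lambda:\Cu^\sim(C)\to\Cu^\sim(\td A)$,
$\lambda([e_C])\le n[1_{\td A}]$, and $E=M_n(\td A)$;

{\rm (3)} $\lambda:\Cu^\sim(C)\to\Cu^\sim(A)$, $\lambda([e_C])\le[a]$ for some
$a\in A_+$, and $E=\overline{aAa}$.

\noindent
Then there are injective homomorphisms $\phi_k:C\to E$ with
$\lim_k\Cu^\sim(\phi_k)=\lambda$. In fact, the sequence can be taken to be
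constant, with $\Cu^\sim(\phi_k)=\lambda$.
\end{cor}

\begin{proof}
The ${\cal Z}$-stable example is covered by \ref{NZ}. Apply Theorem \ref{Tmain}
with $b=\diag(e_A,\dots,e_A)$, $b=1_n$ and $b=a$, respectively, and put
$\phi_k=\phi$ for all $k$.
\end{proof}

\begin{rem}
Theorem 7.3 of \cite{L} consists of cases (1) and (2), under further hypotheses
on $A$ and with a possibly larger matrix size. Corollary 7.4 of \cite{L} is case
(3) for certain ${\cal Z}$-stable algebras.

Theorem \ref{Tmain} also gives Theorem 7.6 of \cite{L}, which treats inductive
limits $C=\lim C_n$ with injective connecting maps and leads to the application
to classification made there. For the approximately multiplicative maps $C\to A$
in that theorem one may take $\phi$ itself, and for the homomorphisms
$C_n\to A$ its restrictions. The required tracial condition then holds exactly,
since for $c\in C_+$ and $\tau\in T(A)$,
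$$
\tau(\phi(c))=\int_0^\infty d_\tau\big(\phi((c-t)_+)\big)\,dt
=\int_0^\infty d_\tau\big(\lambda([(c-t)_+])\big)\,dt .
$$
\end{rem}

\end{document}
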